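\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Nn}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title{Zygmund's uncertainty principle for general orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article extends Zygmund's theorems on lacunary Fourier series to the orthogonal polynomials of an arbitrary measure on $[-1,1]$. We show that the full $L^2$-norm of a lacunary series of high degrees is controlled by its values on any set that carries absolutely continuous mass. No Szeg\H{o} condition, no smoothness of the weight and no convergence of the recurrence coefficients is assumed. The main tool is a multiplier, built from a Christoffel function, that makes an orthonormal polynomial locally bounded while changing its frequency only slightly. For regular measures the restriction to high degrees is removed. This gives an uncertainty principle of Landau--Pollak type for infinite frequency sets and arbitrary measurable space sets.
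\end{abstract}

\section{Introduction}

The uncertainty principle of Landau, Pollak and Slepian (\cite{LP}, \cite{SP}) is a statement about two projections. If $P_A$ restricts a function to a set $A$ and $P_\Lambda$ restricts its spectrum to a set $\Lambda$, then every normalized function $f$ satisfies
\begin{equation}\label{angle}
\arccos\|P_Af\|+\arccos\|P_\Lambda f\|\ \ge\ \arccos\|P_AP_\Lambda\|.
\end{equation}
This inequality has content precisely when $\|P_AP_\Lambda\|<1$. To find such pairs $(A,\Lambda)$ is a central theme of the book \cite{HJ}. For Fourier series, the classical example with an infinite set $\Lambda$ is due to Zygmund (\cite[Chapter V, \S 6]{Z}, \cite{Z48}). If the frequencies satisfy Hadamard's condition $n_{k+1}\ge qn_k$ with $q>1$, then $A$ can be any set whose complement has positive measure. Quantitative versions were given by Nazarov \cite{N}.

For orthogonal polynomials, analogues of the Landau--Pollak--Slepian theory were developed by Perlstadt \cite{P} and by Erb \cite{E}. The latter replaces $P_A$ by multiplication with $x$ and proves his uncertainty principle for a subclass of the Nevai class. In both works, as in the recent results on optimal concentration in \cite{AS}, the polynomial frequency set is a finite block of degrees. For finite $\Lambda$, the inequality $\|P_AP_\Lambda\|<1$ only expresses that a polynomial has finitely many zeros. Estimates that are uniform in the degree lie deeper, even for a single orthonormal polynomial $p_n$. M\'at\'e, Nevai and Totik \cite{MNT} proved that $p_n$ cannot tend to zero in measure on a set of positive measure if the weight is positive almost everywhere. We are not aware of a corresponding result for series with infinitely many terms in this generality.

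Our goal is to prove Zygmund's theorems for general measures. Let $\mu$ be \emph{any} probability measure on $[-1,1]$, let $w$ be the density of its absolutely continuous part, and let $E\subset\{w>0\}$ have positive Lebesgue measure. In Theorem \ref{thm-main} we show that for every $q>1$ there are $N$ and $\delta>0$ such that
\begin{equation}\label{intro}
\mu\Big(\Big\{x\in E:\ \Big|\sum_k c_kp_{n_k}(x)\Big|\ge\delta\Big(\sum_k|c_k|^2\Big)^{\frac12}\Big\}\Big)\ \ge\ \delta
\end{equation}
whenever $n_1\ge N$ and $n_{k+1}\ge qn_k$. In particular, a lacunary series can converge on $E$ only if its coefficients are square summable.

The classical proof rests on the boundedness of the exponentials and on their product formula. Neither is available here. The polynomials $p_n$ need not be bounded on any interval and can be exponentially large on a dense part of the support. We use instead a property that holds for every measure: the product of $p_n$ with a polynomial of degree $\eps n$ only involves degrees between $(1-\eps)n$ and $(1+\eps)n$. In Section \ref{sec-mult} we construct multipliers of small degree that damp the large values of a given polynomial. In Section \ref{sec-loc} we show that, near almost every point with $w>0$, such a multiplier changes $p_n$ only slightly in the mean. A fourth moment estimate then leads to \eqref{intro} in Section \ref{sec-lac}.

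The last section deals with regular measures, a class that contains all weights positive almost everywhere and in particular those of \cite{E}. Here a second application of the multiplier shows that a nonzero lacunary series cannot vanish on $E$. The resulting Theorem \ref{thm-up} states that \eqref{intro} holds with $N=0$, and that $\|P_AP_\Lambda\|<1$ for every lacunary $\Lambda$ and every set $A$ that omits some absolutely continuous mass.

\section{A multiplier for polynomials}\label{sec-mult}

All polynomials in this section are real. For a compact interval $J$, we denote by $\omega_J$ its arcsine probability measure.

\begin{Lem}\label{lem-christoffel}
Let $Q$ be a polynomial of degree at most $s$, let $r\ge1$ be an integer and $D\ge1+s/r$. There is a polynomial $R$ of degree at most $2r$ such that
\[
0\le R\le1\quad\text{and}\quad RQ^2\le D\quad\text{on }J,\qquad
\int(1-R)\,d\omega_J\le\int\min(Q^2,D)\,d\omega_J .
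\]
\end{Lem}

\begin{proof}
We may assume $J=[-1,1]$. Let $W(\theta)=1+Q(\cos\theta)^2$, and let $e_1,\dots,e_{2r+1}$ be an orthonormal basis of the trigonometric polynomials of degree at most $r$ with respect to $W\,d\theta/2\pi$. The reciprocal Christoffel function
\[
K(\theta)=\sum_j|e_j(\theta)|^2=\max_{T\neq0,\ \deg T\le r}\frac{|T(\theta)|^2}{\frac1{2\pi}\int_0^{2\pi}|T|^2W}
\]
is an even trigonometric polynomial of degree at most $2r$. We define $R$ by $R(\cos\theta)=K(\theta)/(2r+1)$.

A trigonometric polynomial $T$ of degree $l$ satisfies $|T(\theta)|^2\le\frac{2l+1}{2\pi}\int_0^{2\pi}|T|^2$. Applying this to $T$ and to $TQ(\cos\theta)$, we get $K\le2r+1$ and $KW\le2r+2s+1$. Hence $0\le R\le1$ and $RQ^2\le D$. By orthonormality, $\int R(1+Q^2)\,d\omega_J=1$. Therefore
\[
\int(1-R)\,d\omega_J=\int RQ^2\,d\omega_J\le\int\min(Q^2,D)\,d\omega_J. \qedhere
\]
\end{proof}

We will use this lemma on short intervals, and so we need to cut off $R$ outside of $J$.

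\begin{Lem}\label{lem-cutoff}
Let $0<y\le\frac18$, $I=[x_0-y,x_0+y]$ and $J=[x_0-64y,x_0+64y]\subset[-1,1]$. Let $R$ be a polynomial of degree at most $2r$ with $0\le R\le1$ on $J$. There is a polynomial $\chi$ of degree at most $3r/y$ such that
\[
0\le\chi\le R\ \text{ on }J,\qquad \chi\ge R-4^{-r}\ \text{ on }I,\qquad|\chi|\le4^{-r}\ \text{ on }[-1,1]\setminus J .
\]
\end{Lem}

\begin{proof}
We choose an odd integer $\ell\in[\frac1{4y},\frac1{2y}]$ and set
\[
\kappa(x)=\frac{\sin(\ell\arcsin u)}{\ell u},\qquad u=\frac{x-x_0}2 .
\]
This is a polynomial of degree $\ell-1$. On $[-1,1]$ we have $|\kappa|\le\min(1,8y/|x-x_0|)$. On $I$ we have $\ell|u|\le\frac14$, and thus $\kappa\ge1-(\ell u)^2/6\ge\frac{95}{96}$.

For $0\le v\le1$, the polynomial $B(v)=\sum_{j=r}^{2r}\binom{2r}jv^j(1-v)^{2r-j}$ takes values in $[0,1]$ and satisfies $B(v)\le(4v)^r$ and $1-B(v)\le(4(1-v))^r$. Let $\chi=R\cdot B(\kappa^2)$. Its degree is at most $2r+4r\ell\le3r/y$, and the first two properties follow. Outside of $J$, the extremal growth of the Chebyshev polynomials gives $|R(x)|\le(|x-x_0|/32y)^{2r}$, whereas $B(\kappa^2)\le(16y/|x-x_0|)^{2r}$. This is the third property.
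\end{proof}

\begin{Rem}
In its purpose, Lemma \ref{lem-christoffel} resembles the multiplier theorem of Beurling and Malliavin \cite{BM}. Its proof is only a dimension count. The important point for us is that $R$ is close to $1$ in the mean as soon as $Q$ is small in measure, however large $Q$ may be on the exceptional set.
\end{Rem}

\section{The localization of $p_n$ on the absolutely continuous part}\label{sec-loc}

From now on, $d\mu=w\,dx+d\mu_s$ is a probability measure on $[-1,1]$, and $E\subset\{w>0\}$ is a Borel set of positive Lebesgue measure. The orthonormal polynomials satisfy
\[
b_{n+1}p_{n+1}(x)=(x-a_n)p_n(x)-b_np_{n-1}(x),\qquad 0<b_n\le1 .
\]
Let $\mu_n$ be the probability measure of the $n$-th associated polynomials. For $\zeta$ in the upper half-plane $\Cc_+$, we set
\[
G_n(\zeta)=\int\frac{p_n^2\,d\mu}{x-\zeta},\qquad
u_n(\zeta)=b_{n+1}^2\int\frac{d\mu_{n+1}}{x-\zeta},\qquad
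v_n(\zeta)=\frac{b_{n+1}p_{n+1}(\zeta)}{p_n(\zeta)} .
\]
These functions map $\Cc_+$ into $\Cc_+$, and we use the same symbols for their boundary values. The Schur complement formula for the resolvent of the Jacobi matrix (cf.\ \cite{S}) shows that
\begin{equation}\label{green}
G_n=-\frac1{u_n+v_n},
\end{equation}
and that both $s_n=v_n$ and $s_n=-u_n$ solve the recursion
\begin{equation}\label{riccati}
s_n=\zeta-a_n-\frac{b_n^2}{s_{n-1}},\qquad n\ge1 .
\end{equation}

\begin{Lem}\label{lem-good}
Almost every $x_0\in E\cap(-1,1)$ has the following properties:
\begin{enumerate}
\item $x_0$ is a density point of $E$ and a Lebesgue point of $w$, with $0<w(x_0)<\infty$, and $\mu_s([x_0-r,x_0+r])=o(r)$ as $r\to0$.
\item $u_0(x_0)\in\Cc_+$, and $t\mapsto u_0(t)$ is approximately continuous at $x_0$.
\item There are $C,L\ge1$ such that $|p_l(\zeta)|\le C(l+1)e^{Ll|\zeta-x_0|}$ for all $l\ge0$ and $\zeta\in\Cc$.
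\end{enumerate}
\end{Lem}

\begin{proof}
The first two properties follow from Lebesgue's differentiation theorem, from \eqref{green} and from $\Im G_0=\pi w$ almost everywhere.

The series $\sum_l(l+1)^{-2}p_l^2$ is $\mu$-integrable. Hence the compact sets $K=\{x\in[-1,1]:|p_l(x)|\le C(l+1)\text{ for all }l\}$, $C\in\Nn$, cover almost all of $E$. We fix such a set of positive measure. Let $\omega_K$ be its equilibrium measure and $g(\zeta)=\int\log|\zeta-t|\,d\omega_K(t)-\log\operatorname{cap}K\ge0$ its Green function. By the Bernstein--Walsh inequality, $|p_l|\le C(l+1)e^{lg}$ on $\Cc$, and by Frostman's theorem, $g=0$ almost everywhere on $K$ (see \cite{Ra}).

For $y>0$, the derivative $\partial_yg(x+iy)$ is a multiple of the Poisson integral of $\omega_K$. It is positive, and it is bounded in $y$ for almost every $x$. Thus, for almost every $x_0\in K$, there is $L_0$ with $g(x_0+iy)\le L_0y$ for all $y>0$. If $|\zeta-x_0|=r$, monotonicity in $|y|$ and Harnack's inequality give
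\[
g(\zeta)\le g(\Re\zeta+2ir)\le3g(x_0+2ir)\le6L_0r. \qedhere
\]
\end{proof}

We fix such a point $x_0$. For $0<h<\frac12$, we consider the Poisson measure
\[
d\sigma=k_h\,dx,\qquad k_h(x)=\frac h{\pi((x-x_0)^2+h^2)},
\]
and choose a polynomial $\rho$ with $|w(x_0)\rho/k_h-1|\le h$ on $[-1,1]$. We will work with the localized measure
\[
d\nu=\rho\,d\mu,\qquad \rho_0=\min_{[-1,1]}\rho>0,\qquad A_n=\|p_n\|_\nu\ge\sqrt{\rho_0}.
\]
Here $\|\cdot\|_\nu$ is the norm of $L^2(\nu)$. The dependence on $h$ is suppressed in the notation. With $E^c=[-1,1]\setminus E$, property (1) implies
\begin{equation}\label{tv}
\|\nu-\sigma\|_{TV}\to0\quad\text{and}\quad\nu(E^c)\to0\qquad\text{as }h\to0 .
\end{equation}
The next lemma says that the large values of $p_n$ carry little of its local mass.

\begin{Lem}\label{lem-flat}
Let $\eta>0$. If $h$ is sufficiently small, then for all sufficiently large $n$
\[
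\int_{\{|p_n|>2A_n\}}p_n^2\,d\nu\le\eta A_n^2 .
\]
\end{Lem}

\begin{proof}
Let $z=x_0+ih$. In this proof, $o(1)$ denotes a quantity that vanishes if we first take $\limsup_{n\to\infty}$ of its modulus and then let $h\to0$.

We define $\tilde v_n$ by the recursion \eqref{riccati}, starting from the constant $\tilde v_0=-\overline{u_0(x_0)}\in\Cc_+$. Then $\tilde v_n$ maps $\Cc_+\cup\Rr$ into $\Cc_+$. Let $d$ be the pseudohyperbolic distance in $\Cc_+$. For real $\zeta=t$, the steps of \eqref{riccati} are isometries, and $-\overline{u_n(t)}$ solves the same recursion. So, if $u_0(t)\in\Cc_+$, then
\[
d\big(\tilde v_n(t),-\overline{u_n(t)}\big)=d\big(u_0(x_0),u_0(t)\big)=:\Delta(t).
\]
For all other $t$ we set $\Delta(t)=1$. By property (2), $\int\Delta\,d\sigma\to0$ as $h\to0$.

We write $u_n(z)=\alpha+i\beta$ and normalize
\[
U=\frac{u_n-\alpha}\beta,\quad V=\frac{v_n+\alpha}\beta,\quad\tilde V=\frac{\tilde v_n+\alpha}\beta,\qquad
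\vph=\frac{U-i}{U+i},\quad\tilde\vph=\frac{\tilde V-i}{\tilde V+i}.
\]
The functions $\vph,\tilde\vph$ are analytic and bounded by $1$ in $\Cc_+$. Further, $\vph(z)=0$, and $|\tilde\vph-\overline\vph|\le2\Delta$ almost everywhere on $\Rr$. The Poisson formula gives $\int\vph\,d\sigma=\int\vph\tilde\vph\,d\sigma=0$, and therefore
\begin{equation}\label{refl}
|\tilde\vph(z)|=\Big|\int(\tilde\vph-\overline\vph)\,d\sigma\Big|=o(1),\qquad
\int|\vph|^2d\sigma=\int\vph(\overline\vph-\tilde\vph)\,d\sigma=o(1).
\end{equation}
For $\zeta=z$, each step of \eqref{riccati} maps the hyperbolically convex set $\{\Im s\ge h\}$ into itself. On this set $\Im(-b_n^2/s)\le1/h$, so the step contracts the hyperbolic metric at least by the factor $(1+h^2)^{-1}$. Hence $d(v_n(z),\tilde v_n(z))\to0$ as $n\to\infty$, and \eqref{refl} yields $V(z)=i+o(1)$. Since $V$ is real on $\Rr$, we obtain from \eqref{green} and the Poisson formula
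\begin{equation}\label{half}
\pi\beta\int p_n^2k_h\,d\mu=\beta\Im G_n(z)=\Im\frac{-1}{i+V(z)}=\int\frac{d\sigma}{1+V^2}=\frac12+o(1).
\end{equation}
In particular, $\pi\beta w(x_0)A_n^2=\frac12+o(1)$.

For small $\tau>0$, let $Y=\{t:|U(t)-i|\le\tau,\ |w(t)/w(x_0)-1|\le\tau\}$. By \eqref{refl} and property (1), $\sigma(Y)=1-o(1)$. After removing a null set from $Y$, we have on $Y$
\[
\pi\beta\,p_n^2w=\beta\Im G_n=\frac{\Im U}{|U+V|^2}=\frac{1+O(\tau)}{1+V^2},
\]
with an absolute constant in $O(\tau)$. This has two consequences. First, $p_n^2\le(2+O(\tau)+o(1))A_n^2$ on $Y$. Second, $\pi\beta\int_Yp_n^2w\,d\sigma\ge\frac12-O(\tau)-o(1)$. By \eqref{half}, the complement of $Y$ thus carries at most the fraction $O(\tau)+o(1)$ of the mass of $p_n^2k_h\,d\mu$, and hence of $p_n^2\,d\nu$. Choosing $\tau$ small finishes the proof.
\end{proof}

\begin{Rem}
The estimates \eqref{refl} express the reflectionless behaviour of Jacobi matrices on their absolutely continuous spectrum. This phenomenon, and the hyperbolic geometry used to prove it, are due to Breimesser and Pearson \cite{BP} and Remling \cite{Re}. Green function estimates related to property (3) are used by Lubinsky in \cite{L}.
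\end{Rem}

We now transfer the multiplier of Section \ref{sec-mult} to $L^2(\nu)$. It will be essential that the constant $M$ does not depend on $h$.

\begin{Lem}\label{lem-mult}
Let $\eps,\eta\in(0,1)$. There is $M\ge1$ such that for every sufficiently small $h$ there are an interval $J\subset[-1,1]$ and numbers $\gamma>0$, $n_0$ with the following property. If $n\ge n_0$ and $P$ is a real polynomial with
\[
\deg P\le n,\qquad\int_EP^2d\nu\le1,\qquad\|P\|_\mu\le e^{\gamma n},
\]
then there is a real polynomial $\chi$ of degree at most $\eps n$ such that $|\chi|\le1$ on $[-1,1]$ and
\[
|\chi P|\le M\ \text{ on }J,\qquad|\chi|\le e^{-2\gamma n}\ \text{ on }[-1,1]\setminus J,\qquad\int|1-\chi|\,d\nu\le\eta .
\]
\end{Lem}

\begin{proof}
Let $\lambda=8/\eta$ and $y=\lambda h$, and let $I$, $J$ be as in Lemma \ref{lem-cutoff}. Then $\sigma(\Rr\setminus I)\le\eta/8$. We set $\gamma=\eps y/10$, $r=\lfloor\eps ny/3\rfloor$ and $L_1=256L+2$.

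Expanding $P$ in $p_0,\dots,p_n$ and using property (3), we get $|P(\zeta)|\le e^{L_1ny}$ for $|\zeta-x_0|\le256y$ and large $n$. Let $\tilde P$ be the Taylor polynomial of $P$ at $x_0$ of degree $s=\lceil L_1ny\rceil$. By Cauchy's estimates,
\[
|P-\tilde P|\le e^{L_1ny}\sum_{j>s}4^{-j}\le1\qquad\text{on }J .
\]
For large $n$ we have $1+s/r\le D:=1+4L_1/\eps$. We apply Lemma \ref{lem-christoffel} to $Q=\tau\tilde P$, with $\tau>0$ to be chosen, and then Lemma \ref{lem-cutoff} to the resulting $R$. The polynomial $\chi$ has degree at most $\eps n$ and is bounded by $1$. On $J$ we have $|\chi P|\le\sqrt D/\tau+1=:M$. Outside of $J$ we have $|\chi|\le4^{-r}\le e^{-2\gamma n}$ for large $n$.

It remains to estimate $1-\chi$. For $t>0$, let $J_t=\{x\in J:|P(x)|>t\}$. Chebyshev's inequality gives
\[
\sigma(J_t)\le t^{-2}+\nu(E^c)+\|\nu-\sigma\|_{TV}.
\]
After an affine map of $J$ onto $[-1,1]$, the measures $\sigma|_J$ and $\omega_J$ have positive densities that depend only on $\lambda$. By \eqref{tv}, we can therefore make $\omega_J(J_t)$ as small as we like by choosing $t$ large, independently of $h$, and then $h$ small. Moreover, $\sigma\le64\lambda\,\omega_J$ on $J$, so that
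\[
\int_I(1-R)\,d\sigma\le64\lambda\big(\tau^2(t+1)^2+D\,\omega_J(J_t)\big).
\]
We fix first $t$ and then $\tau$, both depending only on $\eps,\eta,L$, such that the right hand side is at most $\eta/4$ for all small $h$. Then
\[
\int|1-\chi|\,d\nu\le2\sigma(\Rr\setminus I)+\frac\eta4+4^{-r}+3\|\nu-\sigma\|_{TV}\le\eta
\]
for small $h$ and large $n$.
\end{proof}

\begin{Thm}\label{thm-approx}
Let $\eps\in(0,1)$. There is $M\ge1$ such that for every sufficiently small $h$ there are an interval $J$ and $\gamma>0$ with the following property. For all large $n$, there is a real polynomial $\chi_n$ of degree at most $\eps n$ such that $|\chi_n|\le1$ on $[-1,1]$ and
\[
|\chi_np_n|\le MA_n\ \text{ on }J,\qquad|\chi_n|\le e^{-2\gamma n}\ \text{ on }[-1,1]\setminus J,\qquad\|p_n-\chi_np_n\|_\nu\le\frac{A_n}{20}.
\]
\end{Thm}

\begin{proof}
Let $\eta=1/4800$. Since $\|p_n/A_n\|_\mu\le\rho_0^{-1/2}$, Lemma \ref{lem-mult} applies to $P=p_n/A_n$ for large $n$. Together with Lemma \ref{lem-flat} it gives
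\[
\int(1-\chi_n)^2p_n^2\,d\nu\le4\eta A_n^2+8A_n^2\int|1-\chi_n|\,d\nu\le12\eta A_n^2=\frac{A_n^2}{400}. \qedhere
\]
\end{proof}

\section{The distribution of lacunary series}\label{sec-lac}

\begin{Def}
Let $q>1$. A set $\Lambda=\{n_1<n_2<\cdots\}$ of degrees is called $q$-lacunary if $n_{k+1}\ge qn_k$ for all $k$. By $\mathcal L_q(N)$ we denote the set of all $f=\sum_kc_kp_{n_k}\in L^2(\mu)$, where $\{n_k\}$ is any finite or infinite $q$-lacunary set with $n_1\ge N$.
\end{Def}

\begin{Def}
We call $\mu$ regular if $\supp\mu=[-1,1]$ and $\max_{[-1,1]}|p_n|^{1/n}\to1$.
\end{Def}

For measures with support $[-1,1]$, this is regularity in the sense of Stahl and Totik, and it is equivalent to $(b_1\cdots b_n)^{1/n}\to\frac12$. It holds if $w>0$ almost everywhere on $[-1,1]$, and also in the Nevai class (see \cite[Chapters 3 and 4]{ST}).

We fix $q>1$ and $\eps\in(0,\frac14]$ with
\begin{equation}\label{eps}
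\frac{1+\eps}q+2\eps<1,
\end{equation}
and we let $M$ be the constant of Theorem \ref{thm-approx}.

\begin{Lem}\label{lem-ui}
For every sufficiently small $h$, the following statements hold.
\begin{enumerate}
\item[(a)] There are $C_1$ and $N$ such that, for all real $f\in\mathcal L_q(N)$ and all Borel sets $Y$,
\[
\|\one_Yf\|_\nu\le\big(\tfrac1{10}+C_1\nu(Y)^{\frac14}\big)\|f\|_\nu .
\]
If $\mu$ is regular, $C_1$ can be chosen independently of $h$.
\item[(b)] For every Borel set $Y$ there is $N$ such that, for all real $f\in\mathcal L_q(N)$,
\[
\|\one_Yf\|_\nu\le\big(\tfrac15+M\nu(Y)^{\frac12}\big)\|f\|_\nu .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
It suffices to consider finite sums $f=\sum c_kp_{n_k}$. We take $N$ so large that Theorem \ref{thm-approx} applies for $n\ge N$ and that $\deg\rho\le\eps N$. Let $\psi_k=\chi_{n_k}p_{n_k}$ and $\Psi=\sum c_k\psi_k$.

The polynomial $p_{n_k}$ is orthogonal in $L^2(\nu)$ to all polynomials of degree less than $(1-\eps)n_k$. By \eqref{eps}, each of the three systems $\{p_{n_k}\}$, $\{\psi_k\}$ and $\{p_{n_k}-\psi_k\}$ is therefore orthogonal in $L^2(\nu)$. Hence $\|f\|_\nu^2=\sum c_k^2A_{n_k}^2$ and $\|f-\Psi\|_\nu\le\frac1{20}\|f\|_\nu$. For large $N$, we also have
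\[
\|\one_{[-1,1]\setminus J}\Psi\|_\nu\le\sum_k|c_k|A_{n_k}e^{-2\gamma n_k}\le\tfrac1{20}\|f\|_\nu ,
\]
and so
\begin{equation}\label{close}
\|f-\one_J\Psi\|_\nu\le\tfrac1{10}\|f\|_\nu .
\end{equation}

(a) Let $H(t)^2=\max_{[-1,1]}\sum_{l\le t}p_l^2$. We choose an integer $m$ with $q^m\ge8$ such that, after enlarging $N$,
\begin{equation}\label{H}
e^{-2\gamma n}H(q^{-m}n)\le\sqrt{\rho_0}\qquad\text{for all }n\ge N .
\end{equation}
By property (3) of Lemma \ref{lem-good}, the condition $q^m\ge2L/\gamma$ is sufficient. If $\mu$ is regular, then $H(t)=e^{o(t)}$, and any $m$ with $q^m\ge8$ will do.

Assume first that $n_{k+1}\ge q^mn_k$ for all $k$. With $S_k=\sum_{j<k}c_j\psi_j$ we have
\[
\Psi^2=\sum_kc_k^2\psi_k^2+2\sum_kc_k\psi_kS_k .
\]
For $j<k$, the polynomial $\chi_{n_k}S_k\psi_jS_j\rho$ has degree at most $2\eps n_k+3(1+\eps)n_k/8<n_k$. So the products $\psi_kS_k$ are mutually orthogonal in $L^2(\nu)$. Further, $\|S_k\|_\nu\le\|f\|_\nu$, and on $[-1,1]$ we have $|S_k|\le\rho_0^{-1/2}H(q^{-m}n_k)\|f\|_\nu$. Integrating separately over $J$ and its complement and using \eqref{H}, we get
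\[
\|\psi_kS_k\|_\nu^2\le(M^2+1)A_{n_k}^2\|f\|_\nu^2 .
\]
Since $\|\one_J\psi_k^2\|_\nu\le MA_{n_k}^2$, it follows that
\[
\|\one_J\Psi^2\|_\nu\le\big(M+2\sqrt{M^2+1}\big)\|f\|_\nu^2\le4M\|f\|_\nu^2 .
\]
In the general case, we split the indices $k$ into their $m$ residue classes modulo $m$ and obtain
\begin{equation}\label{L4}
\|\one_J\Psi\|_{L^4(\nu)}\le C_1\|f\|_\nu,\qquad C_1=2\sqrt{Mm}.
\end{equation}
Now (a) follows from \eqref{close} and H\"older's inequality.

(b) For $\tau>0$, we choose a polynomial $g$ with $0\le g\le1$ on $[-1,1]$ such that $g-\one_Y$ has norm at most $\tau$ in $L^1(\nu)$ and in $L^2(\nu)$. If $\deg(g\rho)\le\eps N$, the $\psi_k$ are also orthogonal with respect to $g\,d\nu$. Thus, by \eqref{L4},
\begin{align*}
\int_{Y\cap J}\Psi^2d\nu&\le\sum_kc_k^2\int\psi_k^2g\,d\nu+\tau C_1^2\|f\|_\nu^2\\
&\le\big(M^2(\nu(Y)+\tau)+e^{-4\gamma N}+\tau C_1^2\big)\|f\|_\nu^2 .
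\end{align*}
For small $\tau$ and large $N$, the bracket is at most $M^2\nu(Y)+\frac1{100}$. With \eqref{close}, this proves (b).
\end{proof}

\begin{Thm}\label{thm-main}
Let $\mu$ be any probability measure on $[-1,1]$, let $E\subset\{w>0\}$ be a Borel set of positive Lebesgue measure, and let $q>1$. There are $N$ and $\delta>0$, depending only on $\mu$, $E$ and $q$, such that every $f\in\mathcal L_q(N)$ satisfies
\begin{equation}\label{main}
\mu\big(\{x\in E:\ |f(x)|\ge\delta\|f\|_\mu\}\big)\ge\delta .
\end{equation}
In particular, $\int_E|f|^p\,d\mu\ge\delta^{p+1}\|f\|_\mu^p$ for every $p>0$.
\end{Thm}

\begin{proof}
Passing to the real or the imaginary part, we may assume that $f\ne0$ is real. By \eqref{tv}, we can fix $h$ so small that Lemma \ref{lem-ui} holds, $\nu([-1,1])\le2$ and $M\nu(E^c)^{1/2}\le\frac1{10}$. We take $N$ large enough for part (a), and for part (b) with the set $E^c$. Then $\|\one_{E^c}f\|_\nu\le\frac3{10}\|f\|_\nu$.

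For $Y=\{x\in E:|f(x)|\ge\frac14\|f\|_\nu\}$, we get
\[
\|\one_Yf\|_\nu^2\ge\big(1-\tfrac9{100}-\tfrac18\big)\|f\|_\nu^2\ge\big(\tfrac35\big)^2\|f\|_\nu^2 .
\]
Part (a) now implies $\nu(Y)\ge(2C_1)^{-4}$. Since $\rho_0\mu\le\nu\le(\max_{[-1,1]}\rho)\mu$, this is \eqref{main}.
\end{proof}

Applying \eqref{main} to the partial sums of a tail, we obtain Zygmund's convergence theorem for all measures.

\begin{Cor}
Let $\{n_k\}$ be $q$-lacunary and $c_k\in\Cc$. If the partial sums of $\sum c_kp_{n_k}$ are bounded in measure on a subset of $\{w>0\}$ of positive Lebesgue measure, in particular if they converge there pointwise or in measure, then $\sum|c_k|^2<\infty$.
\end{Cor}

\begin{Rem}
For a single term and $w>0$ almost everywhere, Theorem \ref{thm-main} is, apart from the constants, the result of \cite{MNT} quoted in the introduction. The passage from a fourth moment bound to a lower bound for the distribution is the classical argument of Paley and Zygmund \cite[Chapter V]{Z}. The orthogonality of the products $\psi_kS_k$ is the familiar mechanism for lacunary series and martingales (cf.\ \cite{G}). The new ingredient is Theorem \ref{thm-approx}, which makes this mechanism available for unbounded orthogonal polynomials.
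\end{Rem}

\begin{Exa}
The hypothesis on $E$ cannot be replaced by $\mu(E)>0$. If $E=\{x\}$ is a mass point, then $\sum p_n(x)^2<\infty$, and \eqref{main} fails for $f=p_n$.

Neither can Hadamard's condition be weakened to $n_{k+1}\ge(1+\eps_k)n_k$ with a prescribed sequence $\eps_k\to0$. Such a set can contain blocks $\{Kd,(K+1)d,\dots,(2K-1)d\}$ with arbitrarily large $K$. For the Chebyshev polynomials of the first kind, the functions
\[
f(\cos\theta)=\sqrt{\frac2K}\sum_{j=K}^{2K-1}\cos(jd\theta),\qquad|f(\cos\theta)|\le\frac{\sqrt{2/K}}{|\sin(d\theta/2)|},
\]
have norm $1$ and tend to zero in measure as $K\to\infty$.
\end{Exa}

\section{An uncertainty principle for the operators $P_A$ and $P_\Lambda$}

For a Borel set $A\subset[-1,1]$ and a set $\Lambda$ of degrees, we consider the projections
\[
P_Af=\one_Af,\qquad P_\Lambda f=\sum_{n\in\Lambda}\langle f,p_n\rangle_\mu\,p_n .
\]
If $\Lambda$ is $q$-lacunary, $\min\Lambda\ge N$ and $A\cap E=\emptyset$, Theorem \ref{thm-main} already gives $\|P_AP_\Lambda\|^2\le1-\delta^3$ for every measure. To admit all degrees, we have to exclude that the first terms of a series cancel its tail on $E$. In the trigonometric case this is done with translations and derivatives, which do not preserve the spectrum in our setting. We use Lemma \ref{lem-mult} once more.

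\begin{Lem}\label{lem-unique}
Let $\mu$ be regular. If $f\in\mathcal L_q(0)$ vanishes $\mu$-almost everywhere on $E$, then $f=0$.
\end{Lem}

\begin{proof}
Suppose not. We may assume that $f=\sum c_kp_{n_k}$ is real and that $\|f\|_\mu=1$. The series is infinite, since a nonzero polynomial cannot vanish on $E$.

Let $C_1$ be the constant of Lemma \ref{lem-ui}(a), which does not depend on $h$. We choose $\eta\in(0,1)$ with $C_1(5\eta)^{1/4}\le\frac1{10}$, and let $M'$ be the constant of Lemma \ref{lem-mult} for $\eps$ and $\eta$. Then we fix $h$ so small that both lemmas apply and that
\[
\nu(E^c)\le\eta,\qquad M'\nu(E^c)^{\frac12}\le\tfrac14 .
\]
Let $J$ and $\gamma$ be given by Lemma \ref{lem-mult}. We set $f_k=\sum_{j\ge k}c_jp_{n_j}$ and $t_k=\|f_k\|_\nu>0$, and we claim that
\begin{equation}\label{decay}
t_k<e^{-\gamma n_k}\qquad\text{for all large }k .
\end{equation}

Assume that \eqref{decay} fails for some large $k$. Let $F=f_k/t_k$ and $P=(f-f_k)/t_k$. Then $P$ is a polynomial of degree at most $n_k/q$ with $\|P\|_\mu\le e^{\gamma n_k}$. On $E$ we have $P=-F$, so that $\int_EP^2d\nu\le1$. Let $\chi$ be the multiplier of Lemma \ref{lem-mult} for $P$ and $n=n_k$. By \eqref{eps}, the polynomial $\chi P\rho$ has degree less than $n_k$. Hence $\int\chi PF\,d\nu=0$, that is,
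\begin{equation}\label{balance}
\int_E\chi F^2\,d\nu=\int_{E^c}\chi PF\,d\nu .
\end{equation}
By the Cauchy--Schwarz inequality, the right hand side is at most
\[
M'\nu(E^c)^{\frac12}+e^{-2\gamma n_k}\|P\|_\nu\le\tfrac14+\big(\max_{[-1,1]}\rho\big)^{\frac12}e^{-\gamma n_k}<\tfrac12 .
\]
On the other hand, the set $Y=E^c\cup\{|1-\chi|>\frac14\}$ satisfies $\nu(Y)\le5\eta$. Lemma \ref{lem-ui}(a) gives $\int_YF^2d\nu\le\frac1{25}$. So the left hand side of \eqref{balance} is at least $\frac34\cdot\frac{24}{25}-\frac1{25}>\frac12$. This contradiction proves \eqref{decay}.

It follows that $|c_k|\le\rho_0^{-1/2}e^{-\gamma n_k}$ for large $k$. By regularity and Bernstein's estimate for the growth of polynomials, the series converges uniformly in an ellipse around $[-1,1]$. Its sum is analytic and vanishes on a set of positive measure. Thus $f=0$, contrary to our assumption.
\end{proof}

The results of this article can now be combined into the following statement.

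\begin{Thm}\label{thm-up}
Let $\mu$ be regular, let $q>1$, and let $A\subset[-1,1]$ be a Borel set with $\int_{[-1,1]\setminus A}w\,dx>0$. Set $E=\{w>0\}\setminus A$. There is $\delta>0$, depending only on $\mu$, $A$ and $q$, such that \eqref{main} holds for all $f\in\mathcal L_q(0)$. Moreover, for every $q$-lacunary set $\Lambda$:
\begin{enumerate}
\item $\|P_AP_\Lambda\|^2\le1-\delta^3$, and every normalized $f\in L^2(\mu)$ satisfies
\[
\arccos\|P_Af\|_\mu+\arccos\|P_\Lambda f\|_\mu\ge\arcsin\delta^{\frac32}.
\]
\item The polynomials $p_n$, $n\notin\Lambda$, are complete in $L^2(A,\mu)$.
\item Every sequence in $\ell^2(\Lambda)$ is of the form $(\langle f,p_n\rangle_\mu)_{n\in\Lambda}$ for some $f\in L^2(\mu)$ that vanishes on $A$.
\end{enumerate}
\end{Thm}

\begin{proof}
If no such $\delta$ exists, there are normalized functions $f_j\in\mathcal L_q(0)$ that tend to zero in measure on $E$. Passing to a subsequence, we may assume that they converge weakly to some $f$. Any two nonzero coefficients of $f$ are also nonzero for $f_j$ if $j$ is large, so that $f\in\mathcal L_q(0)$. Since the $f_j$ are bounded in $L^2(\mu)$, they tend to zero in $L^1(E,\mu)$. Hence $f$ vanishes on $E$, and $f=0$ by Lemma \ref{lem-unique}.

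Let $N$ be as in Theorem \ref{thm-main}. The terms of $f_j$ of degree less than $N$ tend to zero uniformly. The remaining parts lie in $\mathcal L_q(N)$, their norms tend to $1$, and they tend to zero in measure on $E$. This contradicts Theorem \ref{thm-main}.

By \eqref{main}, we have $\|(1-P_A)f\|_\mu^2\ge\delta^3\|f\|_\mu^2$ on the range of $P_\Lambda$. Together with \eqref{angle}, this gives (1). A function that vanishes outside of $A$ and is orthogonal to all $p_n$, $n\notin\Lambda$, lies in the range of $P_\Lambda$ and is therefore zero. This is (2). Finally, $1-P_A$ is bounded below on the range of $P_\Lambda$, so the adjoint $P_\Lambda(1-P_A)$ maps onto this range. This is (3).
\end{proof}

\begin{Rem}
Inequality \eqref{angle} is due to Landau and Pollak \cite{LP}. Its abstract form, and the duality that leads to (2) and (3), can be found in \cite[Part 1, Chapter 3]{HJ}. In contrast to Nazarov's trigonometric estimates \cite{N}, our constants $N$ and $\delta$ are not explicit. Regularity enters only through Lemma \ref{lem-unique}, and we do not know whether this lemma holds for every measure. Our method also says nothing about sets that carry only singular continuous mass.
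\end{Rem}

\begin{thebibliography}{99}
\bibitem{AS} L.~D. Abreu, M. Speckbacher, Optimal concentration in the Paley--Wiener space, arXiv:2607.19192 (2026).
\bibitem{BM} A. Beurling, P. Malliavin, On Fourier transforms of measures with compact support, Acta Math. 107 (1962), 291--309.
\bibitem{BP} S.~V. Breimesser, D.~B. Pearson, Asymptotic value distribution for solutions of the Schr\"odinger equation, Math. Phys. Anal. Geom. 3 (2000), 385--403.
\bibitem{E} W. Erb, An orthogonal polynomial analogue of the Landau--Pollak--Slepian time-frequency analysis, arXiv:1104.0615.
\bibitem{G} R.~F. Gundy, The martingale version of a theorem of Marcinkiewicz and Zygmund, Ann. Math. Statist. 38 (1967), 725--734.
\bibitem{HJ} V. Havin, B. J\"oricke, The Uncertainty Principle in Harmonic Analysis, Springer, 1994.
\bibitem{LP} H.~J. Landau, H.~O. Pollak, Prolate spheroidal wave functions, Fourier analysis and uncertainty II, Bell System Tech. J. 40 (1961), 65--84.
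\bibitem{L} D.~S. Lubinsky, Bulk universality holds in measure for compactly supported measures, J. Anal. Math. 116 (2012), 219--253.
\bibitem{MNT} A. M\'at\'e, P. Nevai, V. Totik, Necessary conditions for weighted mean convergence of Fourier series in orthogonal polynomials, J. Approx. Theory 46 (1986), 314--322.
\bibitem{N} F.~L. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, St. Petersburg Math. J. 5 (1994), 663--717.
\bibitem{P} M. Perlstadt, Polynomial analogues of prolate spheroidal wave functions and uncertainty, SIAM J. Math. Anal. 17 (1986).
\bibitem{Ra} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.
\bibitem{Re} C. Remling, The absolutely continuous spectrum of Jacobi matrices, Ann. of Math. 174 (2011), 125--171.
\bibitem{S} B. Simon, Szeg\H{o}'s Theorem and Its Descendants, Princeton University Press, 2011.
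\bibitem{SP} D. Slepian, H.~O. Pollak, Prolate spheroidal wave functions, Fourier analysis and uncertainty I, Bell System Tech. J. 40 (1961), 43--63.
\bibitem{ST} H. Stahl, V. Totik, General Orthogonal Polynomials, Cambridge University Press, 1992.
\bibitem{Z48} A. Zygmund, On a theorem of Hadamard, Ann. Soc. Polon. Math. 21 (1948), 52--69.
\bibitem{Z} A. Zygmund, Trigonometric Series, Vol. I, 2nd edition, Cambridge University Press, 1959.
\end{thebibliography}

\end{document}
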